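\documentclass[11pt,oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{result}{Result}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Kernel approximation beyond the native space\\ on arbitrary compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
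\maketitle

\begin{abstract}
Hangelbroek, Rieger and Wright recently gave Besov error estimates for approximating a potential of a Mat\'ern or surface spline kernel by kernels centered on the set $\Omega\subset\R^N$ which carries its density. Their theorem requires local polynomial reproductions on $\Omega$ and a density in $L_p$. We show that their rate holds on every compact set once the number of centers is increased by a bounded factor. The additional centers are necessary in general, and we find the smoothness of a manifold at which they can be omitted.

We then treat potentials for which only a $B^r_{p,\infty}$ norm is controlled. For the Mat\'ern kernel of order $\theta$, with $s<\theta+N/p$ and $s<r<\theta+N$, the rate $h^{r-s}$ in $B^s_{p,1}$ can be reached on every compact set if and only if $r-s>(N-1)(1-1/p)$ or $s>\theta+N-2+1/p$. For Ahlfors regular sets of dimension at least one we also find the best exponent outside this range.
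\let\thefootnote\relax
\footnotetext{2020 \emph{Mathematics Subject Classification}. 65D12, 41A25, 46E35, 28A80.}
\footnotetext{\emph{Key words and phrases}. Kernel approximation, Besov spaces, Ahlfors regular sets, Whitney extension.}
\end{abstract}

\section{Introduction}
Let $\phi$ be a Mat\'ern kernel or a surface spline of order $\theta>0$ on $\R^N$, so that its native space has Sobolev order $(\theta+N)/2$. Let $\Omega\subset\R^N$ be a compact set carrying a finite positive measure $\sigma$ with
\begin{equation}\label{ball}
\sigma(B(x,\delta))\le C\delta^d\qquad(x\in\R^N,\ \delta>0),
\end{equation}
where $0\le d\le N$, and put $k=N-d$. We wish to approximate $f=\int_\Omega\nu(z)\phi(\cdot-z)\,\diff\sigma(z)$ by kernels centered in a finite set $\Xi\subset\Omega$ of fill distance $h$. Building on \cite{DR,HR}, Hangelbroek, Rieger and Wright proved the following \cite[Theorem 4.2]{HRW}. (The moment conditions needed for surface splines are recalled in section \ref{S_back}.)

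\begin{result}\label{R_main}
Suppose every sufficiently dense $\Xi\subset\Omega$ carries a stable local polynomial reproduction of high enough degree. Let $p,q\in[1,\infty]$, and let $s<\theta+N/p$, or $s=\theta+N/p$ and $q=\infty$. Then a linear scheme $T_\Xi$ satisfies
$$\|f-T_\Xi f\|_{B^s_{p,q}(\R^N)}\le Ch^{\gamma}\|\nu\|_{L_p(\sigma)},\qquad \gamma:=\theta+d+k/p-s.$$
\end{result}

With a Bernstein inequality, they deduce an estimate for the interpolant \cite[Theorem 5.8]{HRW}.

\begin{result}\label{R_interp}
If in addition $\Omega$ is a region in a smooth compact $d$-dimensional manifold $\M$ and $\Xi$ has separation $q_\Xi$, then for $0\le u<\theta/2$,
$$\|f-I_\Xi f\|_{H^{(\theta+d)/2+u}(\M)}\le C(h/q_\Xi)^u h^{(\theta+d)/2-u}\|\nu\|_{L_2(\sigma)}.$$
\end{result}

The reproduction hypothesis is verified for Lipschitz regions in $\R^N$ and in algebraic manifolds in \cite{Wen,HRW2}. One may ask whether it is needed. A second question concerns the targets. Those in Result \ref{R_main} lie in $B^{r}_{p,\infty}$ with $r=\theta+d+k/p$, and the rate is $h^{r-s}$. Does this rate persist for potentials which have only some lower smoothness $r$?

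We answer both questions. Result \ref{R_main} is false without the reproduction hypothesis, even for quasi-uniform centers on a $C^\rho$ manifold with $1\le\rho<\gamma$. It becomes true on \emph{every} compact set if $O(\#\Xi)$ suitable points of $\Omega$ are added to $\Xi$. For rougher targets there is a threshold. On $d$-regular sets with $1\le d\le N-1$, the rate $h^{r-s}$ can always be reached with $O(h^{-d})$ centers exactly when
$$r-s>d\,(1-1/p)\qquad\text{or}\qquad\gamma<1.$$

As in \cite{HRW}, we work with the measure which generates the potential, and approximate it in negative order Besov spaces. For $L_p$ densities it is enough to add local Fekete points. For rough potentials the points are selected with Fefferman's finiteness principle \cite{F1,F2}, and the main step is to show that the H\"older trace norm of a polynomial on an arbitrary set controls a Besov trace norm of higher order.

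There is earlier work on irregular sets in other norms. Widths of Sobolev embeddings into $L_p(\sigma)$ have been studied by piecewise polynomial approximation since Birman and Solomyak \cite{BS}; see also \cite{KW}. The duals of these embeddings are related to Result \ref{R_main}, but the functionals there need not be evaluations on $\Omega$. For $p=q=2$ and $L_2$ densities, good centers can also be obtained from the abstract bound on sampling numbers in \cite{DKU}. Wenzel, Santin and Haasdonk \cite{WSH} show that uniform error rates for greedy kernel interpolation pass to non-Lipschitz subsets. Jonsson and Wallin \cite{JW} show that regular sets of dimension $d>N-1$ satisfy a local Markov inequality, which is the idea behind our treatment of that case.

\paragraph{Outline}
Section \ref{S_back} collects facts about Besov spaces, the kernels and norming sets. The remaining sections contain
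\begin{itemize}
\item Result \ref{R_main} on arbitrary compact sets (Theorem \ref{T_pot}), and with no added centers on $C^\rho$ manifolds with $\rho\ge\gamma$, $\rho>1$ (Theorem \ref{T_given}),
\item the rate $h^{r-s}$ for rough potentials on arbitrary compact sets (Theorem \ref{T_rough}),
\item the optimal exponent on $d$-regular sets (Theorem \ref{T_rates}), and the necessity of the smoothness in Theorem \ref{T_given} (Proposition \ref{P_given}),
\item a version of Result \ref{R_interp} on arbitrary compact sets, and a regularized variant with no mesh ratio (Corollary \ref{C_samples}).
\end{itemize}
The first two items treat both kernel families, and the last two treat Mat\'ern kernels. An appendix proves two lemmas about polynomials on arbitrary sets.

\section{Background}\label{S_back}
The fill distance of a finite set $\Xi\subset\Omega$ is $\max_{z\in\Omega}\dist(z,\Xi)$. We write $\PP_{L-1}$ for the polynomials of degree less than $L$, $\nabla^l g$ for the array of derivatives of order $l$, and $p'$ for the exponent conjugate to $p$. The grid of half-open cubes $\delta(z+[0,1)^N)$, $z\in\Z^N$, is $\QQ_\delta$, and $KQ$ is the concentric dilate of a cube $Q$. Given an integer $M\ge2$, the \emph{children} of a cube are the congruent cubes obtained by dividing each edge into $M$ parts. Constants never depend on $h$, the centers or the target.

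For bounded $E\subset\R^N$ and $\delta>0$, mollification gives a smooth cutoff $\zeta_{E,\delta}:\R^N\to[0,1]$ which equals $1$ on $E$, is supported within distance $\delta$ of $E$, and satisfies $|\nabla^l\zeta_{E,\delta}|\le C_l\delta^{-l}$.

We call $\Omega$ \emph{$d$-regular} if it carries a measure $\sigma$ which satisfies (\ref{ball}) and $\sigma(B(z,\delta))\ge c\delta^d$ for $z\in\Omega$, $\delta\le1$. The Assouad dimension $\dim_A\Omega$ is the infimum of those $D'$ for which there is $C$ such that, for every $M$, the set $\Omega$ meets at most $CM^{D'}$ children of any cube. A $d$-regular set has Assouad dimension $d$, and it has subsets of fill distance at most $h$ and cardinality $O(h^{-d})$.

Throughout, $p,q\in[1,\infty]$, the error is measured with smoothness $s$, and
$$t:=\theta+N-s.$$
We always assume that $t>N/p'$, or that $t=N/p'$ and $q=\infty$. This is the range in Result \ref{R_main}, and $\gamma=t-k/p'$. We fix an integer $L>\max(2t,\theta+N+1,m)$, where $m$ is the polynomial order introduced in section \ref{SS_kernel}.

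\subsection{Smoothness spaces}
Let $\psi_0$ and $\psi_j=2^{jN}\psi(2^j\cdot)$, $j\ge1$, be a real, even Littlewood--Paley family, so that $\|g\|_{B^u_{p,q}}$ is the $\ell_q$ norm of $j\mapsto2^{ju}\|\psi_j*g\|_{L_p}$. All Besov spaces are on $\R^N$; see \cite{BL} for their basic properties. For a finite signed measure $\mu$ and $g\in C_c^\infty$,
\begin{equation}\label{dual}
|\langle\mu,g\rangle|\le C\|\mu\|_{B^{-u}_{p,q}}\|g\|_{B^u_{p',q'}}.
\end{equation}
Say that $g\in C_c^\infty$ has \emph{size $A$ at scale $\delta\le1$} if $\|\nabla^lg\|_{L_{p'}}\le A\delta^{-l}$ for $0\le l\le L$. Then $\|\psi_j*g\|_{L_{p'}}\le CA\min(1,(2^j\delta)^{-L})$. Hence, for $0<u<L$,
\begin{equation}\label{size}
\|g\|_{B^u_{p',1}}\le CA\delta^{-u},\qquad\text{and}\qquad
\Bigl\|\sum_i g_i\Bigr\|_{B^u_{p',\infty}}\le C
\end{equation}
for any finite sum in which $g_i$ has size $2^{-iu}$ at scale $2^{-i}$.

A \emph{$j$-test function} is a function $v=\psi_j*w$ with $\|w\|_{L_{p'}}\le1$. The norm $\|\psi_j*\mu\|_{L_p}$ is the supremum of $|\langle\mu,v\rangle|$ over these. For fixed $K$ and $l$, they satisfy the Plancherel--P\'olya inequality
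\begin{equation}\label{PPol}
\bigl\|\bigl(\|\nabla^lv\|_{L_\infty(KQ)}\bigr)_{Q\in\QQ_\delta}\bigr\|_{\ell_{p'}}\le C2^{jl}\max(2^j,\delta^{-1})^{N/p'}.
\end{equation}
This is clear for $p'=\infty$. Otherwise, H\"older's inequality gives
$$|\nabla^lv(x)|^{p'}\le C2^{jlp'}\int2^{jN}(1+2^j|x-y|)^{-N-1}|w(y)|^{p'}\diff y,$$
and $\sum_Q\sup_{x\in KQ}(1+2^j|x-y|)^{-N-1}\le C\max(1,(2^j\delta)^{-N})$.

Put $[\mu]_{p,\delta}:=\|(|\mu|(Q))_{Q\in\QQ_\delta}\|_{\ell_p}$. By (\ref{PPol}),
\begin{equation}\label{high}
\|\psi_j*\mu\|_{L_p}\le C2^{jN/p'}[\mu]_{p,\delta}\qquad(2^j\delta\ge1).
\end{equation}
If $\sigma$ satisfies (\ref{ball}), then H\"older's inequality, followed by (\ref{high}) with $\delta=2^{-j}$, gives
\begin{equation}\label{dens}
[\nu\sigma]_{p,\delta}\le C\delta^{d/p'}\|\nu\|_{L_p(\sigma)},\qquad
\|\psi_j*(\nu\sigma)\|_{L_p}\le C2^{jk/p'}\|\nu\|_{L_p(\sigma)}.
\end{equation}
Finally, we will sum over frequencies with the elementary bound
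\begin{equation}\label{sum}
\bigl\|j\mapsto2^{-jt}\min\bigl((2^jh)^{t_0},(2^jh)^{t_1}\bigr)\bigr\|_{\ell_q}\le Ch^t,
\end{equation}
valid if $t_0<t<t_1$, and also if $t_0=t<t_1$ and $q=\infty$.

\subsection{The kernel and its integral operator}\label{SS_kernel}
Up to constant factors, the Mat\'ern kernel has Fourier transform $(1+|\cdot|^2)^{-(\theta+N)/2}$. The surface spline is $|x|^\theta$, or $|x|^\theta\log|x|$ if $\theta$ is an even integer, and its Fourier transform is a multiple of $|\cdot|^{-\theta-N}$ away from the origin. Fix an integer $m\ge0$, with $m>\theta/2$ for surface splines. A \emph{potential on $\Omega$} is a function
$$f=\phi*\mu+P,$$
where $P\in\PP_{m-1}$ and $\mu$ is a finite signed measure on $\Omega$ which annihilates $\PP_{m-1}$. For finite $X$, the potentials on $X$ form the usual trial space $V_X$. A \emph{scheme} is a linear map $T_X$ from the potentials on $\Omega$ to $V_X$.

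For the Mat\'ern kernel, $\phi*$ is an isomorphism from $B^{-t}_{p,q}$ onto $B^s_{p,q}$ \cite[Theorem 6.2.7]{BL}. For both kernels,
\begin{equation}\label{map}
\|\phi*\lambda\|_{B^s_{p,q}}\le C\|\lambda\|_{B^{-t}_{p,q}}\qquad\text{if $\lambda$ is a measure on $\Omega$ annihilating $\PP_{L-1}$.}
\end{equation}
For surface splines this is \cite[Lemma 3.3]{HRW}. Indeed, the terms with $j\ge1$ are handled by homogeneity of $\widehat\phi$. For $j=0$, the derivatives of $\psi_0*\phi$ of order $L$ are $O((1+|x|)^{\theta-L})$. Subtracting a Taylor polynomial therefore gives $|\psi_0*\phi*\lambda(x)|\le C(1+|x|)^{\theta-L}\|\lambda\|_{B^{-t}_{p,q}}$, which is in $L_p$.

\begin{lemma}\label{L_reduce}
There are $0<h_0<1$ and $C$ with the following property. Let $X\subset\Omega$ be finite with fill distance at most $h_0$, and let $\mu\mapsto\mu_X$ be a linear map from measures on $\Omega$ to measures on $X$. Then there is a scheme with
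$$\|f-T_Xf\|_{B^s_{p,q}}\le C\|\mu-\mu_X\|_{B^{-t}_{p,q}}.$$
\end{lemma}
\begin{proof}
We use the following consequence of Auerbach's lemma and the Hahn--Banach theorem.
\begin{equation}\label{left}
\parbox{0.85\textwidth}{A linear map $J$ from a finite dimensional normed space $V$ to a normed space, with $\|P\|\le K\|JP\|$ for all $P\in V$, has a linear left inverse of norm at most $K\dim V$.}
\end{equation}
The unit ball of $\PP_{L-1}|_\Omega\subset C(\Omega)$ is equicontinuous, so $\max_\Omega|P|\le2\max_X|P|$ on this space if $h_0$ is small. Let $\Lambda$ be the left inverse of the restriction to $X$ given by (\ref{left}). Put $\lambda=\mu-\mu_X$, and define a measure on $X$ by $\langle\lambda_X,g\rangle=\langle\lambda,\Lambda g\rangle$. By (\ref{high}) with $\delta=1$, and by (\ref{dual}) applied to a fixed basis of polynomials times a cutoff,
$$\|\lambda_X\|_{B^{-t}_{p,q}}\le C|\lambda_X|(X)\le C\|\lambda\|_{B^{-t}_{p,q}}.$$
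The measure $\lambda-\lambda_X$ annihilates $\PP_{L-1}$. Thus $T_Xf:=\phi*(\mu_X+\lambda_X)+P$ lies in $V_X$, and (\ref{map}) applies to the error.
\end{proof}

For the Mat\'ern kernel with $m=0$ no correction is needed, and we take $T_Xf=\phi*\mu_X$.

\subsection{Norming sets}
The next lemma is a form of Yomdin's discrete Remez inequality \cite{Yom}.

\begin{lemma}\label{L_norming}
Given $N_0$ and $L_0$, there is $C_0$ such that for each $M$ there is $K$ with the following property. If a set $E$ meets more than $C_0M^{N_0-1}$ children of a cube $R\subset\R^{N_0}$, then $\|P\|_{L_\infty(R)}\le K\sup_{E\cap R}|P|$ for all polynomials $P$ of degree less than $L_0$.
\end{lemma}
\begin{proof}
We may take $R$ to be the unit cube. By \cite{Won}, the $\delta$-neighborhood of the zero set of such a polynomial $P\ne0$ meets $R$ in a set of volume at most $C(N_0,L_0)\delta$. So the zero set meets at most $C_0M^{N_0-1}$ closed children. For each larger family $\mathcal F$ of children, the continuous, homogeneous function $P\mapsto\max_{R'\in\mathcal F}\inf_{R'}|P|$ is therefore positive on the unit sphere, and has a positive minimum there. There are only finitely many such families.
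\end{proof}

\section{Kernel approximation of potentials on compact sets}\label{S_pot}
\subsection{Setup}
We replace exact reproduction of polynomials by an approximate version. The hypothesis of Result \ref{R_main} implies the case $\ep=0$.

\begin{assumption}\label{A_rep}
The set $X\subset\Omega$ is finite, $0<h\le1$, and $a:X\times\Omega\to\R$ is a Borel function such that for each $z\in\Omega$,
\begin{itemize}
\item $a(\xi,z)=0$ if $|\xi-z|>Kh$,
\item $\sum_\xi|a(\xi,z)|\le K$,
\item $|P(z)-\sum_\xi a(\xi,z)P(\xi)|\le\ep\|\nabla P\|_{L_\infty(B(z,Kh))}$ for all $P\in\PP_{L-1}$.
\end{itemize}
\end{assumption}

The following estimate adapts the frequency splitting of \cite[Appendix A]{HRW}.

\begin{lemma}\label{L_rep}
Under Assumption \ref{A_rep}, the measure $\mu_X=\sum_\xi\langle\mu,a(\xi,\cdot)\rangle\delta_\xi$ satisfies $[\mu_X]_{p,h}\le C[\mu]_{p,h}$ and
$$\|\mu-\mu_X\|_{B^{-t}_{p,q}}\le Ch^{t-N/p'}[\mu]_{p,h}+C\ep\sum_{2^jh\le1}2^{j(1+N/p'-t)}[\mu]_{p,2^{-j}}.$$
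\end{lemma}
\begin{proof}
The first bound follows from $|\mu_X|(Q)\le K|\mu|(CQ)$. For $2^jh>1$, it gives $\|\psi_j*(\mu-\mu_X)\|_{L_p}\le C2^{jN/p'}[\mu]_{p,h}$, by (\ref{high}).

Let $2^jh\le1$ and let $v$ be a $j$-test function. Using its Taylor polynomial of degree $L-1$ at $z$, we get
$$\Bigl|v(z)-\sum_\xi a(\xi,z)v(\xi)\Bigr|\le Ch^L\|\nabla^Lv\|_{L_\infty(B(z,Kh))}+C\ep\sum_{l=1}^{L-1}h^{l-1}|\nabla^lv(z)|.$$
Integrate against $|\mu|$, and apply (\ref{PPol}) with $\delta=h$ to the first term and with $\delta=2^{-j}$ to the second. The result is
$$\|\psi_j*(\mu-\mu_X)\|_{L_p}\le C(2^jh)^Lh^{-N/p'}[\mu]_{p,h}+C\ep2^{j(1+N/p')}[\mu]_{p,2^{-j}}.$$
The lemma follows from (\ref{sum}) with $t_0=N/p'$ and $t_1=L$.
\end{proof}

\subsection{Approximation with added centers}
\begin{theorem}\label{T_pot}
Let $\Omega\subset\R^N$ be any compact set, and let $s<\theta+N/p$, or $s=\theta+N/p$ and $q=\infty$. There is $\kappa=\kappa(N,L)$ such that every finite $\Xi\subset\Omega$ of fill distance at most $h\le h_0$ lies in a set $X\subset\Omega$ with $\#X\le\kappa\,\#\Xi$, for which a scheme satisfies
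$$\|f-T_Xf\|_{B^s_{p,q}}\le Ch^{\theta+N/p-s}[\mu]_{p,h}$$
for all potentials on $\Omega$. In particular, if $\mu=\nu\sigma$ and $\sigma$ satisfies (\ref{ball}), then
\begin{equation}\label{rate}
\|f-T_Xf\|_{B^s_{p,q}}\le Ch^{\gamma}\|\nu\|_{L_p(\sigma)}.
\end{equation}
\end{theorem}
\begin{proof}
At most $C(N)\,\#\Xi$ cubes $Q\in\QQ_h$ meet $\Omega$. For each of them, choose Fekete points for the space $\PP_{L-1}|_{\Omega\cap\overline Q}$, that is, points of $\Omega\cap\overline Q$ which maximize the modulus of the Vandermonde determinant of a basis. There are at most $\dim\PP_{L-1}$ of them, and by Cramer's rule their Lagrange functions are bounded by $1$ on $\Omega\cap\overline Q$.

Let $X$ be the union of $\Xi$ and all these points. For $z\in\Omega\cap Q$, let $a(\cdot,z)$ consist of the values at $z$ of the Lagrange functions belonging to $Q$, extended by zero. Assumption \ref{A_rep} holds with $\ep=0$. Now apply Lemmas \ref{L_rep} and \ref{L_reduce}, and then (\ref{dens}).
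\end{proof}

\subsection{Approximation with prescribed centers}
For $\rho\ge1$, a map is of class $C^\rho$ if its derivatives of order $\lceil\rho\rceil-1$ are H\"older continuous with exponent $\rho-\lceil\rho\rceil+1$.

\begin{theorem}\label{T_given}
Let $\mu=\nu\sigma$, where $\sigma$ satisfies (\ref{ball}), and let $\Xi\subset\Omega$ have sufficiently small fill distance $h$.
\begin{enumerate}
\item[(a)] If $\gamma<1$, then (\ref{rate}) holds with $X=\Xi$.
\item[(b)] Suppose $\Omega$ is $d$-regular and lies in an embedded $C^\rho$ submanifold $\M$ of dimension $N_0<d+1$, where $\rho>1$. Then a scheme satisfies
$$\|f-T_\Xi f\|_{B^s_{p,q}}\le Ch^{\min(\gamma,\rho)}\|\nu\|_{L_p(\sigma)}.$$
\end{enumerate}
\end{theorem}

Part (b) covers closed manifolds and Lipschitz regions in manifolds, algebraic or not. With $\M=\R^N$, it covers all regular sets of dimension $d>N-1$.

\begin{proof}
By (\ref{dens}), the bound in Lemma \ref{L_rep} is at most
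\begin{equation}\label{epsbound}
C\Bigl(h^\gamma+\ep\sum_{2^jh\le1}2^{j(1-\gamma)}\Bigr)\|\nu\|_{L_p(\sigma)}.
\end{equation}
For (a), let $a(\cdot,z)$ select a point of $\Xi$ nearest to $z$, so that $\ep=h$.

For (b), it suffices to verify Assumption \ref{A_rep} with $\ep=Ch^\rho$, since then (\ref{epsbound}) is $O(h^{\min(\gamma,\rho)})$. By compactness, on a ball of fixed radius about any point of $\Omega$, the points $x\in\M$ satisfy $x=\Gamma(\pi x)$. Here $\pi$ is an orthogonal projection onto a plane identified with $\R^{N_0}$, the map $\Gamma$ is of class $C^\rho$, and $(\pi,\Gamma)$ comes from a finite list.

For $Q\in\QQ_h$ meeting $\Omega$, pick $z_Q\in\Omega\cap Q$. Let $R\subset\R^{N_0}$ be the cube of side $Mh$ centered at $\pi z_Q$, where $M>4\sqrt N$, and put $\Xi_Q=\Xi\cap B(z_Q,Mh/2)$. The closed balls of radius $h$ about the points of $\Xi_Q$ cover $\Omega\cap B(z_Q,Mh/4)$. Those whose centers project into a given child of $R$ lie in one ball of radius $Ch$, with $C$ independent of $M$. By regularity, $\pi\Xi_Q$ meets at least $cM^d$ children.

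Since $d>N_0-1$, we can fix $M$ so that Lemma \ref{L_norming} applies with $L_0=L\lceil\rho\rceil$. By (\ref{left}), there are weights $a(\xi,z)$ for $\xi\in\Xi_Q$, continuous in $z\in\Omega\cap Q$, with $\sum_\xi|a(\xi,z)|\le C$, which reproduce the polynomials in $\pi x$ of degree less than $L_0$.

Let $\widetilde\Gamma$ be the Taylor polynomial of $\Gamma$ at $\pi z_Q$ of degree $\lceil\rho\rceil-1$. For $P\in\PP_{L-1}$, the weights reproduce $P\circ\widetilde\Gamma\circ\pi$. Moreover $|x-\widetilde\Gamma(\pi x)|\le Ch^\rho$ for $x\in\Xi_Q\cup\{z\}$, so at these points
$$|P(x)-P(\widetilde\Gamma(\pi x))|\le Ch^\rho\|\nabla P\|_{L_\infty(B(z,Ch))}.$$
This is Assumption \ref{A_rep} with $\ep=Ch^\rho$. Lemma \ref{L_reduce} completes the proof of both parts.
\end{proof}

\section{Kernel approximation of rough potentials}\label{S_rough}
\subsection{Setup}
We now measure a potential only by its smoothness. Let
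\begin{equation}\label{range}
s<\theta+N/p,\qquad s<r<\theta+N,\qquad b:=\theta+N-r,
\end{equation}
so that $0<b<t$, and put $|f|_{r,p}:=\|\mu\|_{B^{-b}_{p,\infty}}$. For the Mat\'ern kernel with $m=0$, this is equivalent to $\|f\|_{B^r_{p,\infty}}$. It does not control the total variation of $\mu$, so the argument of section \ref{S_pot} is not available.

Let $(\chi_Q)_{Q\in\QQ_h}$ be a smooth partition of unity with $\chi_Q$ supported in $2Q$ and $|\nabla^l\chi_Q|\le Ch^{-l}$. Put $E_Q=\Omega\cap3Q$. In this section $Q$ ranges over the cubes with $E_Q\neq\emptyset$, so $\sum_Q\chi_Q=1$ on $\Omega$. For smooth $g$ let
$$\|g\|_Q:=\max_{0\le l\le L}h^l\|\nabla^lg\|_{L_\infty(4Q)}.$$
By (\ref{dual}) and (\ref{size}), any smooth functions $g_Q$ satisfy
\begin{equation}\label{smooth}
\Bigl|\Bigl\langle\mu,\sum_Q\chi_Qg_Q\Bigr\rangle\Bigr|\le Ch^{N/p'-b}\,\|\mu\|_{B^{-b}_{p,\infty}}\bigl\|(\|g_Q\|_Q)\bigr\|_{\ell_{p'}}.
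\end{equation}

Define
$$D:=\min(\dim_A\Omega,\,N-1),$$
and let $D<D'<N$. A cube $R$ is \emph{thick} for a set $E\subset\Omega$ if $E$ meets more than $M^{D'}$ of its children. We fix $M$ so large that
\begin{equation}\label{thick}
\|P\|_{L_\infty(R)}\le K\sup_{E\cap R}|P|\qquad\text{whenever $R$ is thick for $E$ and $P\in\PP_{L-1}$.}
\end{equation}
If $D=N-1$, this is possible by Lemma \ref{L_norming}. If $D=\dim_A\Omega$, then for large $M$ no cube is thick.

For non-integer $\omega\in(0,L)$, let $C^\omega(\R^N)$ be the H\"older space with its usual inhomogeneous norm. Define the scaled trace norm
$$\|g\|_{E,h}:=\inf\bigl\{\|G(h\,\cdot)\|_{C^\omega(\R^N)}\mid G=g\text{ on }E\bigr\}.$$
Multiplying by a cutoff at scale $h$ shows that, for smooth $g$, $E\subset3Q$ and $0<\delta\le h$,
\begin{equation}\label{trace}
\|g\|_{E,h}\le C(h/\delta)^\omega\max_{0\le l\le L}\delta^l\|\nabla^lg\|_{L_\infty(4Q)}.
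\end{equation}
A polynomial may be small on $E_Q$ and large on $Q$. The next lemma shows that, for polynomials, the trace norm can nevertheless replace $\|\cdot\|_Q$ in (\ref{smooth}), even when $\omega$ is somewhat smaller than $b$.

\begin{lemma}\label{L_key}
If $\omega>b-(N-D')/p'$, then for every measure $\mu$ on $\Omega$ and all $P_Q\in\PP_{L-1}$,
$$\Bigl|\Bigl\langle\mu,\sum_Q\chi_QP_Q\Bigr\rangle\Bigr|\le Ch^{N/p'-b}\,\|\mu\|_{B^{-b}_{p,\infty}}\bigl\|(\|P_Q\|_{E_Q,h})\bigr\|_{\ell_{p'}}.$$
\end{lemma}
\begin{proof}
Normalize both norms on the right to be $1$. Write $P_Q=\sum_{i\ge0}w_{Q,i}$ on $E_Q$ as in Lemma \ref{L_decomp}, and put $g_i=\sum_Q\chi_Qw_{Q,i}$. Then $\sum_ig_i$ converges to $\sum_Q\chi_QP_Q$ uniformly on $\Omega$. The cubes $2Q$ have bounded overlap, so $g_i$ has size $CM^{-i\omega}(h^NM^{-i(N-D')})^{1/p'}$ at scale $M^{-i}h$. By (\ref{dual}) and (\ref{size}),
$$|\langle\mu,g_i\rangle|\le Ch^{N/p'-b}M^{i(b-\omega-(N-D')/p')},$$
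and this is summable in $i$.
\end{proof}

\subsection{Main theorem}
\begin{theorem}\label{T_rough}
Let $\Omega\subset\R^N$ be any compact set, let (\ref{range}) hold, and assume one of the following:
\begin{enumerate}
\item[(a)] $r-s>D/p'$,
\item[(b)] $s>\theta+N/p+D/p'-1$,
\item[(c)] $\Omega$ is $d$-regular with $d>N-1$.
\end{enumerate}
Then there are $\kappa$ and $C$ such that, for small $h$, every finite $\Xi\subset\Omega$ of fill distance at most $h$ lies in a set $X\subset\Omega$ with $\#X\le\kappa\,\#\Xi$, for which a scheme satisfies
$$\|f-T_Xf\|_{B^s_{p,1}}\le Ch^{r-s}|f|_{r,p}$$
for all potentials on $\Omega$. In cases (b) and (c) one may take $X=\Xi$.
\end{theorem}

Since $D\le N-1$, the conclusion holds on every compact set if $r-s>(N-1)/p'$ or $s>\theta+N-2+1/p$. Theorem \ref{T_rates}, with $d=N-1$, shows that for all other parameters it fails on some $C^1$ hypersurface.

\begin{proof}
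Normalize $|f|_{r,p}=1$. In each case we construct linear maps $\Pi_Q$ which send $g|_X$ to a polynomial, and we define
$$Sg=\sum_Q\chi_Q\Pi_Qg,\qquad\langle\mu_X,g\rangle=\langle\mu,Sg\rangle.$$
We will find $t_0<t<t_1$ such that every $j$-test function $v$ satisfies
\begin{align}
|\langle\mu,v-Sv\rangle|&\le Ch^{-b}(2^jh)^{t_1}&&\text{if }2^jh\le1,\label{lowgoal}\\
|\langle\mu,Sv\rangle|&\le Ch^{-b}(2^jh)^{t_0}&&\text{if }2^jh>1.\label{highgoal}
\end{align}
Since also $|\langle\mu,v\rangle|\le h^{-b}(2^jh)^b$ and $b<t$, it then follows from (\ref{sum}) that $\|\mu-\mu_X\|_{B^{-t}_{p,1}}\le Ch^{t-b}=Ch^{r-s}$. Lemma \ref{L_reduce} gives the theorem.

\medskip
{\em Case (a).} Since $t-b>D/p'$ and $t>N/p'$, we can choose $D'$ and a non-integer $\omega>0$ with
$$b-(N-D')/p'<\omega<t-N/p'.$$
Lemma \ref{L_select} gives sets $X_Q\subset E_Q$ of bounded cardinality and maps $\Pi_Q$, depending only on $g|_{X_Q}$, such that
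$$\Pi_QP=P\ \text{ on }E_Q\quad(P\in\PP_{L-1}),\qquad\|\Pi_Qg\|_{E_Q,h}\le C\|g\|_{X_Q,h}.$$
Let $X=\Xi\cup\bigcup_QX_Q$. There are at most $C\,\#\Xi$ cubes $Q$, so $\#X\le\kappa\,\#\Xi$.

If $2^jh>1$, then (\ref{trace}) with $\delta=2^{-j}$ and (\ref{PPol}) give
$$\bigl\|(\|\Pi_Qv\|_{E_Q,h})\bigr\|_{\ell_{p'}}\le C(2^jh)^\omega2^{jN/p'}.$$
By Lemma \ref{L_key}, (\ref{highgoal}) holds with $t_0=\omega+N/p'$.

If $2^jh\le1$, let $v_Q$ be $v$ minus its Taylor polynomial of degree $L-1$ at the center of $Q$. On $\Omega$ we have
$$v-Sv=\sum_Q\chi_Qv_Q-\sum_Q\chi_Q\Pi_Qv_Q.$$
By (\ref{PPol}), $\|(\|v_Q\|_Q)\|_{\ell_{p'}}\le C(2^jh)^Lh^{-N/p'}$. By (\ref{trace}) with $\delta=h$, $\|\Pi_Qv_Q\|_{E_Q,h}\le C\|v_Q\|_Q$. Apply (\ref{smooth}) to the first sum and Lemma \ref{L_key} to the second. This gives (\ref{lowgoal}) with $t_1=L$.

\medskip
{\em Case (b).} The hypothesis says that $t<1+(N-D)/p'$. Choose $D'$ so that $t<t_1:=1+(N-D')/p'$, and note that $t_1<L$. Since $t>N/p'$, the number $\eta:=1-D'/p'=t_1-N/p'$ is positive.

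For each $Q$, pick $\xi_Q\in\Xi$ within distance $h$ of $E_Q$. Consider the nested grids $\QQ_\delta$ with $\delta=M^ih\le1$, $i\ge0$. Let $R_Q$ be the smallest cube of these grids, of side greater than $h$, which contains $\xi_Q$ and is thick for $\Xi$. Let $\delta_Q$ be its side. For a thick cube $R$, (\ref{thick}) and (\ref{left}) give a linear projector $\Lambda_R$ onto $\PP_{L-1}$ with $\|\Lambda_Rg\|_{L_\infty(R)}\le C\max_{\Xi\cap R}|g|$. Put
$$\Pi_Qg=g(\xi_Q)+\Lambda_{R_Q}g-(\Lambda_{R_Q}g)(\xi_Q).$$
If there is no such cube $R_Q$, put $\delta_Q=\infty$ and $\Lambda_{R_Q}=0$.

Fix $\delta=M^ih\le1$ and $R\in\QQ_\delta$. If $\xi_Q\in R$ and $\delta_Q\ge\delta$, then none of the grid cubes of side $Mh,\dots,\delta/M$ which contain $\xi_Q$ is thick. Descending from $R$, we see that there are at most $C(\delta/h)^{D'}$ such $Q$. For each of them and any smooth $g$,
$$\|g-g(\xi_Q)\|_Q\le C\frac h\delta\,|g|_R,\qquad\text{where }|g|_R:=\max_{1\le l\le L}\delta^l\|\nabla^lg\|_{L_\infty(CR)}.$$
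So for any smooth functions $g_R$, with $R\in\QQ_\delta$ denoting on the left the cube which contains $\xi_Q$,
\begin{equation}\label{group}
\bigl\|\bigl(\|g_R-g_R(\xi_Q)\|_Q\bigr)_{\delta_Q\ge\delta}\bigr\|_{\ell_{p'}}\le C(h/\delta)^\eta\,\bigl\|(|g_R|_R)_{R\in\QQ_\delta}\bigr\|_{\ell_{p'}}.
\end{equation}

Let $2^jh\le1$, and let $\delta_0$ be the largest number $M^ih\le2^{-j}$. We have $v-\Pi_Qv=e_Q-e_Q(\xi_Q)$ with $e_Q=v-\Lambda_{R_Q}v$. Using (\ref{group}) and (\ref{PPol}), we bound three contributions to $\|(\|v-\Pi_Qv\|_Q)\|_{\ell_{p'}}$.
\begin{itemize}
\item For the cubes with $\delta_Q=\delta\le\delta_0$, take $g_R=v-\Lambda_Rv$ if $R$ is thick and $g_R=0$ otherwise. Subtracting a Taylor polynomial gives $|g_R|_R\le C\delta^L\|\nabla^Lv\|_{L_\infty(CR)}$. The contribution is at most $C(h/\delta)^\eta(2^j\delta)^L\delta^{-N/p'}$.
\item For the cubes with $\delta_Q>\delta_0$, the term $v$ in $e_Q$ is handled by taking $\delta=\delta_0$ and $g_R=v$. The contribution is at most $C(2^jh)^\eta2^{jN/p'}$.
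\item For the cubes with $\delta_Q=\delta\in(2^{-j},1]$, the remaining term satisfies $|\Lambda_Rv|_R\le C\|v\|_{L_\infty(R)}$. The contribution is at most $C(h/\delta)^\eta2^{jN/p'}$.
\end{itemize}
Since $L>t_1$ and $\eta>0$, the sums over $\delta$ are geometric, and the total is at most $C(2^jh)^\eta2^{jN/p'}$. By (\ref{smooth}), this proves (\ref{lowgoal}).

If $2^jh>1$, the third bound holds for every $\delta$. Together with (\ref{PPol}) for the values $v(\xi_Q)$, it gives $\|(\|\Pi_Qv\|_Q)\|_{\ell_{p'}}\le C2^{jN/p'}$. By (\ref{smooth}), (\ref{highgoal}) holds with $t_0=N/p'$.

\medskip
{\em Case (c).} The counting argument in Theorem \ref{T_given}(b), with $\M=\R^N$ and $z_Q\in E_Q$, gives projectors $\Pi_Q$ onto $\PP_{L-1}$ with $\|\Pi_Qg\|_Q\le C\max_{\Xi\cap CQ}|g|$. Now argue as in case (a), with (\ref{smooth}) in place of Lemma \ref{L_key}. This gives $t_0=N/p'$ and $t_1=L$.
\end{proof}

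\section{Optimal rates on regular sets}\label{S_sharp}
From now on $\phi$ is the Mat\'ern kernel and $m=0$. In this section $1\le d\le N-1$, and $d$ need not be an integer. Define the worst case error of $n$-term approximation with centers in $\Omega$ by
$$\EE_n(\Omega):=\sup_{|f|_{r,p}\le1}\ \inf_{X\subset\Omega,\ \#X\le n}\dist_{B^s_{p,1}}(f,V_X),$$
where $f$ ranges over the potentials on $\Omega$. It is convenient to use the parameters
$$\alpha:=t-N/p',\qquad\beta:=b-k/p',\qquad\gamma=t-k/p'=\alpha+d/p'.$$
Thus $r-s=\gamma-\beta$. The number $\alpha$ is the distance from $s$ to the smoothness $\theta+N/p$ of the kernel, and $\beta$ is the distance from $r$ to the smoothness $\theta+d+k/p$ of the targets in Result \ref{R_main}.

\begin{theorem}\label{T_rates}
Let (\ref{range}) hold, with $\beta\ge0$.
\begin{enumerate}
\item[(i)] We have $\EE_n(\Omega)=O(n^{-(r-s)/d})$ for every $d$-regular $\Omega\subset\R^N$ if and only if $\beta<\alpha$ or $\gamma<1$.
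\item[(ii)] The supremum of the $e$ such that $\EE_n(\Omega)=O(n^{-e/d})$ for every $d$-regular $\Omega\subset\R^N$ is
$$e^*=\begin{cases}
\gamma-\beta&\text{if }\beta<\alpha\text{ or }\gamma<1,\\[2pt]
(\gamma-\alpha)\dfrac{1-\beta}{1-\alpha}&\text{if }\alpha\le\beta<1\le\gamma,\\[6pt]
0&\text{if }\beta\ge\max(\alpha,1).
\end{cases}$$
\end{enumerate}
The upper bounds are given by linear schemes whose centers do not depend on $f$. For integer $d$, the lower bounds occur on $C^1$ graphs over a cube.
\end{theorem}

For example, take surfaces in $\R^3$, $p=2$, $\theta\ge2$, and let $s$ be the native space order. Potentials with more than one additional derivative are approximated at the full rate on every $2$-regular surface. With at most one additional derivative, there is a $C^1$ surface on which no algebraic rate is possible.

We do not determine what happens on the boundaries $\beta=\alpha$ and $\gamma=1$ if the third indices of $B^r_{p,\infty}$ and $B^s_{p,1}$ are changed.

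\subsection{Upper bounds}
Here $D=d$, and the conditions $\beta<\alpha$ and $\gamma<1$ are cases (a) and (b) of Theorem \ref{T_rough}. Taking $h\sim n^{-1/d}$ gives the first upper bound. The third is trivial.

Suppose $\alpha\le\beta<1\le\gamma$ and $|f|_{r,p}\le1$. We first smooth $\mu$ at a scale $\delta\le1$. Use the notation of section \ref{S_rough} with $\delta$ in place of $h$, and let $\sigma_Q$ be the restriction of $\sigma$ to $4Q$, normalized to have mass one. Note that $\sigma(4Q)\ge c\delta^d$. Put
$$\tilde\mu=\sum_Q\langle\mu,\chi_Q\rangle\sigma_Q=\nu\sigma.$$
By (\ref{smooth}) with constant $g_Q$, the coefficients have $\ell_p$ norm at most $C\delta^{N/p'-b}$. Hence $\|\nu\|_{L_p(\sigma)}\le C\delta^{-\beta}$, and (\ref{dens}) gives $\|\psi_j*\tilde\mu\|_{L_p}\le C\delta^{-\beta}2^{jk/p'}$.

For $2^j\delta\le1$, apply (\ref{smooth}) with $g_Q=v-\langle\sigma_Q,v\rangle$. Each cube of $\QQ_{2^{-j}}$ meets at most $C(2^j\delta)^{-d}$ of the $Q$, so by (\ref{PPol}),
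$$\|\psi_j*(\mu-\tilde\mu)\|_{L_p}\le C\delta^{N/p'-b}(2^j\delta)^{1-d/p'}2^{jN/p'}=C\delta^{1-\beta}2^{j(1+k/p')}.$$
Fix $0<\beta_0<\alpha$. The last two bounds, together with $\|\psi_j*\mu\|_{L_p}\le2^{jb}$, imply
$$\|\mu-\tilde\mu\|_{B^{-t}_{p,1}}\le C\delta^{1-\beta}\log(2/\delta),\qquad
\|\tilde\mu\|_{B^{-\beta_0-k/p'}_{p,\infty}}\le C\delta^{\beta_0-\beta}.$$
Theorem \ref{T_rough}(a), with $\beta_0$ in place of $\beta$, approximates $\phi*\tilde\mu$ with error at most $Ch^{\gamma-\beta_0}\delta^{\beta_0-\beta}$. Choose $\delta^{1-\beta_0}=h^{\gamma-\beta_0}$. The total error is then $O(h^{(\gamma-\beta_0)(1-\beta)/(1-\beta_0)}\log(1/h))$, and the exponent tends to $e^*$ as $\beta_0\uparrow\alpha$.

\subsection{Oscillating graphs}\label{SS_graphs}
Write points of $\R^N$ as $(x,x',y)\in\R\times\R^{N-2}\times\R$. Fix a $(d-1)$-regular set $Z\subset\R^{N-2}$ with probability measure $\sigma'$. We take a cube of dimension $d-1$ if $d$ is an integer, and a product of Cantor sets otherwise. For $G\in C^1[0,1]$ with $|G'|\le1$, let
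$$\Omega_G=\{(x,x',G(x))\mid x\in[0,1],\ x'\in Z\},$$
and let $\sigma_G$ be the image of $\diff x\,\diff\sigma'$. These sets are $d$-regular, uniformly in $G$. By (\ref{PPol}) and (\ref{dens}), every $j$-test function satisfies
\begin{equation}\label{graph}
\|\nabla^lv\|_{L_1(\sigma_G)}\le C2^{jl+jk/p'}.
\end{equation}

Fix an open interval $U\subset(0,1)$ and functions $\chi,\tilde\chi\in C_c^\infty(U)$ with values in $[0,1]$, such that $\chi\ne0$ and $\tilde\chi=1$ on the support of $\chi$. Constants may now depend on these choices. Let $A=1$, except that for $\gamma=1$ we allow $A$ to be any positive integer. Put $Z_i=[0,1]\times Z\times[-2^{-i},2^{-i}]$ and
$$Y=\chi(x)\,y\sum_{i=1}^A\zeta_{Z_i,2^{-i}}.$$
The $i$th term has size $C2^{-i(1+k/p')}$ at scale $2^{-i}$, and $1+k/p'=t$ when $\gamma=1$. By (\ref{size}), with $C$ independent of $A$,
\begin{equation}\label{Y}
\|Y\|_{B^t_{p',\infty}}\le C,\qquad Y=A\chi(x)y\quad\text{on }Z_A.
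\end{equation}

Given $0<\ep\le1$ and a finite set $\II$ of positive integers with least element $i_0$, define
$$W_i(x)=\ep2^{-i\alpha}\cos(2^ix),\qquad F=\frac{\tilde\chi}{A}\sum_{i\in\II}W_i,\qquad F_i=\frac{\tilde\chi}{A}\sum_{i'\in\II,\ i'\le i/2}W_{i'}.$$
The $C^1$ norms of $F$ and $F_i$ are at most $C\Theta$, where $\Theta:=A^{-1}\ep\sum_{i\in\II}2^{i(1-\alpha)}$.

\begin{lemma}\label{L_lower}
Let $p>1$ and $0<\beta<\gamma$. Suppose that $\Theta$ is sufficiently small, that $\|F\|_\infty\le2^{-A}$, and that
\begin{equation}\label{hyp}
\sum_{i\in\II}2^{i\beta}\|F-F_i\|_\infty^{\min(\beta,1)}\le1.
\end{equation}
If $G=F$ on $U$ and $n\le\ep^{-p'}$, then
$$\EE_n(\Omega_G)\ge c\,\ep\sum_{i\in\II}2^{i(\beta-\alpha)}-C2^{-i_0(\gamma-\beta)},$$
where $c>0$ and $C$ do not depend on $\II$, $\ep$, $A$ or $G$.
\end{lemma}
\begin{proof}
Let $\nu_i(x)=2^{i\beta}\chi(x)\cos(2^ix)$ and $\mu=\sum_{i\in\II}\nu_i\sigma_F$, which is a measure on $\Omega_G$. We first show that $\|\mu\|_{B^{-b}_{p,\infty}}\le C$.

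Let $v$ be a $j$-test function. We have $|F_i^{(l)}|\le C2^{(l-1)i/2}$ for $1\le l\le L$. So the $L$th derivative of $x\mapsto\chi(x)v(x,x',F_i(x))$ is bounded by $C\sum_{l=0}^L2^{(L-l)i/2}|\nabla^lv|$. Integrating by parts either $L$ times or not at all, and using (\ref{graph}), we obtain
\begin{equation}\label{osc}
|\langle\nu_i\sigma_{F_i},v\rangle|\le C2^{i\beta+jk/p'}\min\bigl(1,(2^{-i/2}+2^{j-i})^L\bigr).
\end{equation}
Since $0<\beta<L/2$, the sum over $i$ is at most $C2^{jb}$. Next, apply (\ref{graph}) to $v$ and $\partial_yv$ on the graphs of the convex combinations of $F$ and $F_i$. This gives
$$|\langle\nu_i\sigma_F-\nu_i\sigma_{F_i},v\rangle|\le C2^{i\beta+jk/p'}\min(1,2^j\|F-F_i\|_\infty)\le C2^{jb}\,2^{i\beta}\|F-F_i\|_\infty^{\min(\beta,1)}.$$
By (\ref{hyp}), the sum of these terms is also at most $C2^{jb}$. This proves the bound on $\mu$.

Now let $X\subset\Omega_G$ with $\#X\le n$. Put $g_i=\chi W_i\,\zeta_{X,2^{-i}}$ and $g=Y-\sum_{i\in\II}g_i$. By (\ref{Y}), $Y=\chi\sum_iW_i$ on $\Omega_G$, so $g$ vanishes on $X$. The function $g_i$ has size
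$$C\ep2^{-i\alpha}(n2^{-iN})^{1/p'}\le C2^{-it}$$
at scale $2^{-i}$. By (\ref{size}) and (\ref{dual}), $\|g\|_{B^t_{p',\infty}}\le C$ and $\sum_i|\langle\mu,g_i\rangle|\le C2^{-i_0(\gamma-\beta)}$. On the other hand,
$$\langle\mu,Y\rangle=\ep\sum_{i,i'\in\II}2^{i\beta-i'\alpha}\int\chi^2(x)\cos(2^ix)\cos(2^{i'}x)\,\diff x.$$
The integral equals $\frac12\int\chi^2$ if $i=i'$ and $0$ otherwise, up to an error $O(2^{-(\gamma+1)\max(i,i')})$. These errors contribute at most $C2^{-i_0(\gamma-\beta)}$ in total. Finally, for every measure $\lambda$ on $X$,
$$\langle\mu,g\rangle=\langle\mu-\lambda,g\rangle\le C\|\mu-\lambda\|_{B^{-t}_{p,1}}\le C\|\phi*\mu-\phi*\lambda\|_{B^s_{p,1}},$$
and the lemma follows.
\end{proof}

\subsection{Lower bounds}
We now complete the proof of Theorem \ref{T_rates}.

First, the exponent never exceeds $\gamma-\beta$, even on the flat set $\Omega_0$. By (\ref{osc}) with $F_i=0$, the single measure $\mu=\nu_i\sigma_0$ has bounded $B^{-b}_{p,\infty}$ norm, also when $\beta=0$. If $\#X\le n$, the function
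$$g=\chi(x)\cos(2^ix)\,\zeta_{\Omega_0,2^{-i}}\,(1-\zeta_{X,2^{-i}})$$
vanishes on $X$. It satisfies $\|g\|_{B^t_{p',1}}\le C2^{i\gamma}$ and, for large $i$, $\langle\mu,g\rangle\ge2^{i\beta}(c-Cn2^{-id})$. Taking $2^{id}$ comparable to a large multiple of $n$ gives $\EE_n(\Omega_0)\ge cn^{-(\gamma-\beta)/d}$.

Now suppose $\beta\ge\alpha$ and $\gamma\ge1$. Then $d/p'\ge\gamma-\beta>0$, so $p>1$. We apply Lemma \ref{L_lower} with $n=\lfloor\ep^{-p'}\rfloor$ in three ways, each depending on an integer $\ell\to\infty$.

\smallskip
{\em Choice 1.} Fix $J$, and take $\II=\{\ell,\dots,\ell+J\}$ and $\ep=2^{-\ell d/p'}$. Let $A=1$ if $\gamma>1$, and $A=\ell$ if $\gamma=1$. For $\ell>J$ all $F_i$ vanish. Also $\|F\|_\infty\le C2^{-\ell\gamma}/A$ and $\Theta\le C_J2^{\ell(1-\gamma)}/A\to0$. The sum in (\ref{hyp}) is at most $C_J2^{\ell\beta}(2^{-\ell\gamma}/A)^{\min(\beta,1)}$, which tends to $0$. So for large $\ell$,
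$$\EE_n(\Omega_G)\ge(cJ-C)2^{-\ell(\gamma-\beta)},\qquad n=\lfloor2^{\ell d}\rfloor.$$

{\em Choice 2.} Suppose $\gamma>1$ and $\beta_1:=\max(\beta,1)>\alpha$. Take $\II=\{\ell\}$, $A=1$ and $\ep=\ell^{-1}2^{-\ell(\beta_1-\alpha)}$. Then $\Theta\le1/\ell$ and $\|F\|_\infty\le2^{-\ell\beta_1}/\ell$. Since $\beta_1\min(\beta,1)=\beta$, (\ref{hyp}) holds. As $\gamma>\beta_1$, for large $\ell$ we get
$$\EE_n(\Omega_G)\ge c\,\ell^{-1}2^{-\ell(\beta_1-\beta)}=n^{-e^*/d-o(1)}.$$

{\em Choice 3.} Suppose $\beta=\alpha\ge1$. Take $\II=\{2^l\ell\mid0\le l<2^\ell\}$, $A=1$ and $\ep=\ell^{-1}2^{-\ell}$. Then $\Theta\le1/\ell$ and $\|F-F_i\|_\infty\le2\ep2^{-i\beta}$, so the sum in (\ref{hyp}) is at most $2/\ell$. For large $\ell$ we get $\EE_n(\Omega_G)\ge c/\ell=n^{-o(1)}$.

\smallskip
To obtain a single set, take disjoint intervals $U_1,U_2,\dots$ in $(0,1)$. On $U_u$, construct a function $F$ as above with $C^1$ norm at most $2^{-u}$ and with $n\ge u$. Let $G$ be the sum of these functions.

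For odd $u$, use Choice 1, with $J$ so large that $\EE_n(\Omega_G)\ge u\,n^{-(r-s)/d}$. This proves (i). It also proves (ii) for $\gamma=1$, where $e^*=r-s$. If $\gamma>1$, then Choice 2 or Choice 3 applies. Use it for even $u$, with $\ell$ so large that $\EE_n(\Omega_G)\ge n^{-e^*/d-1/u}$. This proves (ii). \qed

\subsection{Prescribed centers}
The same graphs show that the added centers in Theorem \ref{T_pot} are needed, and that neither the condition $\gamma<1$ nor the exponent $\rho$ in Theorem \ref{T_given} can be improved.

\begin{proposition}\label{P_given}
Fix $s,p,q$ and $\rho\ge1$. There are $G\in C^\rho\cap C^1$ and a sequence of quasi-uniform sets $\Xi\subset\Omega_G$, with fill distances $h\to0$, along which $f=\phi*\sigma_G$ satisfies
$$\dist_{B^s_{p,q}}(f,V_\Xi)\ge h^\rho/\log(1/h).$$
If $\rho=\gamma=q=1$, one can also arrange that $h^{-1}\dist_{B^s_{p,1}}(f,V_\Xi)\to\infty$.
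\end{proposition}
\begin{proof}
On an interval $U$, take $\delta=2^{-\ell}$ and $F=\ell^{-1/2}\delta^\rho\tilde\chi(x)\sin^2(\pi x/\delta)$. The $C^\rho$ and $C^1$ norms of $F$ tend to $0$ as $\ell\to\infty$. Let $G=F$ on $U$. Let $\Xi$ consist of the points of $\Omega_G$ with $x\in\delta\Z$ and with $x'$ in a maximal $\delta$-separated subset of $Z$. Its separation and fill distance are comparable to $\delta$.

The function $Y$ vanishes on $\Xi$, and $\langle\sigma_G,Y\rangle\ge cA\ell^{-1/2}\delta^\rho$ for large $\ell$ and $A\le\ell$. For $A=1$, $Y$ is a fixed test function, so by (\ref{dual}) the distance is at least $c\ell^{-1/2}\delta^\rho$. If $\rho=\gamma=q=1$, take $A=\ell$ and use (\ref{Y}) to get the lower bound $c\ell^{1/2}\delta$. Now sum over disjoint intervals as before, choosing $\ell$ large enough on each.
\end{proof}

\section{Approximation from samples}\label{S_samples}
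The schemes above use the measure $\mu$. For $p=2$ the same rates can be reached from the values $f|_X$. Let $\tau=(\theta+N)/2$, so that the native norm $\|\cdot\|_{\mathcal N}$ is equivalent to that of $H^\tau(\R^N)$. Let $\mathbf\Phi=(\phi(\xi-\xi'))_{\xi,\xi'\in X}$. Besides the interpolant $I_Xf$, we consider the regularized approximant
$$I_X^hf=\sum_{\xi\in X}c_\xi\phi(\cdot-\xi),\qquad(\mathbf\Phi+h^\theta\mathbf I)\mathbf c=f|_X.$$
This coupling of the parameter to the fill distance follows Wendland and Rieger \cite{WR}.

\begin{cor}\label{C_samples}
Let $\sigma$ satisfy (\ref{ball}) on a compact set $\Omega$, let $f=\phi*(\nu\sigma)$ with $\nu\in L_2(\sigma)$, and let $0\le u<\theta/2$. Let $X$ be the set in Theorem \ref{T_pot}, or let $X=\Xi$ in the setting of Theorem \ref{T_given}(b) with $\rho\ge(\theta+d)/2$. If $0<q_X\le h$ is a lower bound for the separation of $X$, then
$$\|f-I_Xf\|_{H^{\tau+u}(\R^N)}\le C(h/q_X)^uh^{(\theta+d)/2-u}\|\nu\|_{L_2(\sigma)}.$$
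If $\Xi$ has a bounded number of points in each cube of $\QQ_h$, then, whatever the separation,
$$\|f-I_X^hf\|_{H^{\tau+u}(\R^N)}\le Ch^{(\theta+d)/2-u}\|\nu\|_{L_2(\sigma)}.$$
\end{cor}

On a smooth manifold, the trace theorem turns these into estimates in the norm of Result \ref{R_interp}.

\begin{proof}
Normalize $\|\nu\|_{L_2(\sigma)}=1$. For $p=2$ and $s=\tau+u$ we have $\gamma=(\theta+d)/2-u$, and one scheme $T_X$ gives (\ref{rate}) both for $s=\tau$ and for $s=\tau+u$. Since $I_X$ is the orthogonal projector onto $V_X$,
$$\|I_Xf-T_Xf\|_{\mathcal N}\le\|f-T_Xf\|_{\mathcal N}\le Ch^{(\theta+d)/2}.$$
As in \cite{HRW}, the first estimate now follows from the Bernstein inequality $\|w\|_{H^{\tau+u}}\le Cq_X^{-u}\|w\|_{H^\tau}$ for $w\in V_X$ \cite[Theorem 3.1]{HR}.

The vector $\mathbf c$ minimizes $\|f-\sum c_\xi\phi(\cdot-\xi)\|_{\mathcal N}^2+h^\theta\|\mathbf c\|_{\ell_2}^2$. By Lemma \ref{L_rep} and (\ref{dens}), the coefficients of $T_Xf$ have $\ell_2$ norm at most $[\mu_X]_{2,h}\le Ch^{d/2}$. Comparison with them gives
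$$\|f-I_X^hf\|_{H^\tau}\le Ch^{(\theta+d)/2},\qquad\|\mathbf c\|_{\ell_2}\le Ch^{d/2}.$$
The first bound controls the frequencies $2^j\le1/h$ in $H^{\tau+u}$, at the cost of a factor $h^{-u}$. The set $X$ also has boundedly many points in each cube, so the second bound gives $[\nu\sigma-\sum c_\xi\delta_\xi]_{2,h}\le Ch^{d/2}$. By (\ref{high}), the remaining frequencies contribute at most
$$Ch^{d/2}\sum_{2^j>1/h}2^{j(u-\theta/2)}\le Ch^{(\theta+d)/2-u}.\qedhere$$
\end{proof}

\appendix
\section{Polynomials on arbitrary sets}
This appendix proves the two lemmas used in section \ref{S_rough}. Both statements are invariant under dilation, so we prove them for $h=1$ and write $\|g\|_E=\|g\|_{E,1}$.

The first rests on the finiteness principle of Fefferman \cite{F1,F2}: \emph{for non-integer $\omega>0$ there are $k^\#$ and $A^\#$, depending only on $N$ and $\omega$, such that for every $E\subset\R^N$ and $g:E\to\R$,}
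\begin{equation}\label{finite}
\|g\|_E\le A^\#\sup\bigl\{\|g\|_{E'}\mid E'\subset E,\ \#E'\le k^\#\bigr\}.
\end{equation}
(For $\omega<1$ this is elementary, with $k^\#=2$.)

\begin{lemma}\label{L_select}
There are $\kappa_0$ and $C$, depending only on $N$, $L$ and $\omega$, with the following property. Every nonempty bounded $E\subset\R^N$ has a subset $X$ with $\#X\le\kappa_0$, and a linear map $\Pi:\R^X\to\PP_{L-1}$, such that $\Pi P=P$ on $E$ for all $P\in\PP_{L-1}$ and $\|\Pi g\|_{E,h}\le C\|g\|_{X,h}$ for all $g$.
\end{lemma}
\begin{proof}
Give $V=\PP_{L-1}|_E$ the norm $\|\cdot\|_E$. Its unit sphere has a $1/(4A^\#)$-net with at most $(1+8A^\#)^{\dim V}$ elements. For each element $P_0$ of the net, (\ref{finite}) gives a set $E'\subset E$ of at most $k^\#$ points with $\|P_0\|_{E'}\ge1/(2A^\#)$. Let $X$ be the union of these sets. If $\|P\|_E=1$ and $P_0$ is a nearest element of the net, then
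$$\|P\|_X\ge\|P_0\|_X-\|P-P_0\|_E\ge1/(4A^\#).$$
Now apply (\ref{left}) to the restriction map from $V$ to $(\R^X,\|\cdot\|_X)$, and compose with any linear lifting of $V$ to $\PP_{L-1}$.
\end{proof}

The second lemma expands a polynomial like a H\"older function, but with pieces whose supports are small. The expansion is stopped on thick cubes, where the polynomial itself is under control.

\begin{lemma}\label{L_decomp}
Let $Q\in\QQ_h$, $E=\Omega\cap3Q$, and let (\ref{thick}) hold. Every $P\in\PP_{L-1}$ is the sum, uniformly on $E$, of a series $\sum_{i\ge0}w_i$ with $w_i\in C_c^\infty(\R^N)$ and
$$|\nabla^lw_i|\le CM^{-i\omega}(M^{-i}h)^{-l}\|P\|_{E,h}\quad(0\le l\le L),\qquad
\mathrm{vol}(\mathrm{supp}\,w_i)\le Ch^NM^{-i(N-D')}.$$
\end{lemma}
\begin{proof}
We may assume $\|P\|_E=1$. Choose $F$ with $F=P$ on $E$ and $\|F\|_{C^\omega}\le2$. Let $\delta_i=M^{-i}$. Let $F_i$ be the mollification of $F$ at scale $\delta_i$ by a fixed kernel in $C_c^\infty$ which reproduces $\PP_{L-1}$. If $T_x$ is the Taylor polynomial of $F$ at $x$ of degree $\lfloor\omega\rfloor$, then on $B(x,C\delta_i)$,
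\begin{equation}\label{taylor}
|F-T_x|\le C\delta_i^\omega,\qquad|\nabla^l(F_i-T_x)|\le C\delta_i^{\omega-l}\quad(0\le l\le L).
\end{equation}
In particular $F_i\to F$ uniformly, and $|\nabla^l(F_{i+1}-F_i)|\le C\delta_i^{\omega-l}$ everywhere.

Let $\TT_0=\{3Q\}$. Let $\TT_{i+1}$ consist of those children of non-thick members of $\TT_i$ which meet $E$, where thickness is with respect to $E$. The cubes in $\TT_i$ have side $3\delta_i$, and $\#\TT_i\le M^{iD'}$.

Suppose $R\in\TT_i$ is thick and $x\in R$. On $E\cap R$ we have $|P-T_x|=|F-T_x|\le C\delta_i^\omega$. By (\ref{thick}) and Markov's inequality, $|\nabla^l(P-T_x)|\le C\delta_i^{\omega-l}$ on $2R$. Together with (\ref{taylor}), this gives
\begin{equation}\label{stop}
|\nabla^l(P-F_i)|\le C\delta_i^{\omega-l}\quad\text{on }2R.
\end{equation}

Let $\eta_i$ be the cutoff at scale $\delta_i$ for the union of $\TT_i$, and let $\zeta_i$ be the cutoff at the same scale for the union of its thick members. Put $\pi_i=\prod_{i'<i}(1-\zeta_{i'})$, with $\pi_0=1$. All factors take values in $[0,1]$, so the Leibniz rule gives
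$$|\nabla^l\pi_i|\le C\Bigl(\sum_{i'<i}\delta_{i'}^{-1}\Bigr)^l\le C\delta_i^{-l}.$$
Define
$$w_i=\pi_i\zeta_i(P-F_i)+\eta_i\pi_{i+1}(F_{i+1}-F_i).$$
By (\ref{stop}), $|\nabla^lw_i|\le C\delta_i^{\omega-l}$. The support of $w_i$ lies in the union of the cubes $2R$ with $R\in\TT_i$, whose volume is at most $CM^{-i(N-D')}$.

A point of $E$ outside the union of $\TT_i$ lies in a thick member of some earlier $\TT_{i'}$, so $\pi_{i+1}$ vanishes there. Hence $\eta_i\pi_{i+1}=\pi_{i+1}$ on $E$. Since $\pi_i=\pi_i\zeta_i+\pi_{i+1}$, it follows that
$$w_i=\pi_i(P-F_i)-\pi_{i+1}(P-F_{i+1})\quad\text{on }E.$$
On $E$ we also have $|\pi_i(P-F_i)|\le|F-F_i|\to0$ uniformly, so the series telescopes to $P-F_0$. Adding $\eta_0F_0$ to $w_0$ completes the proof.
\end{proof}

\end{document}
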